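\documentclass{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{question}[theorem]{Question}

\newcommand{\qedof}[1]{\hfill$\Box_{\ref{#1}}$\medskip}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}
\title{Maximal models of dependent sentences\\ up to the first $\omega_1$-Erd\H{o}s cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theorem: The Hanf number for maximal models of universal sentences of $L_{\omega_1,\omega}$ is $(2^{\aleph_0})^+$ for the {\em stable} sentences, the first $\omega_1$-Erd\H{o}s cardinal for the {\em dependent} (NIP) sentences, and the first measurable for all of them.
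\end{abstract}

We show in ZFC that the order property and the independence property determine which large cardinal is needed to extend the models of a universal sentence of $L_{\omega_1,\omega}$. Let $\kappa(\omega_1)$ be the first $\omega_1$-Erd\H{o}s cardinal. The main result is that no dependent universal sentence has a maximal model of cardinality at least $\kappa(\omega_1)$, while one such sentence has a maximal model in $2^\lambda$ for every infinite $\lambda<\kappa(\omega_1)$. If there is no $\omega_1$-Erd\H{o}s cardinal, that sentence has arbitrarily large maximal models. Theorem~\ref{main} proves this for every $L_{\nu^+,\omega}$. The same argument characterizes the Ramsey cardinals as those that are measurable with respect to dependent structures (Theorem~\ref{ramsey}).

Baldwin and Shelah \cite{BSa,BSb} proved that the Hanf number for maximal models of complete sentences of $L_{\omega_1,\omega}$ is the first measurable; for incomplete sentences this was known. The Hanf number for existence of models is only $\beth_{\omega_1}$ \cite{Mor}, whereas tameness and joint embedding also lead to measurable or strongly compact cardinals \cite{BU,BoSo}. Baldwin and Boney \cite{BB} asked whether smaller large cardinals arise as Hanf numbers of structural properties. These results leave open what feature of a sentence calls for a measurable. For universal sentences we find that it is the independence property. Without it an Erd\H{o}s cardinal suffices, and no smaller cardinal does. The dividing line can be seen one theory at a time: Conclusion~\ref{concl} attaches a Hanf number to each countable complete first order theory, which is the first measurable if the theory has the independence property and is at most $\kappa(\omega_1)$ otherwise. We do not obtain a corresponding classification of complete sentences (see Remark~\ref{scope} and Question~\ref{quest}).

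The closest earlier work is the dependent theory of Kaplan and Shelah \cite{KS}, built from trees with successor functions, in which indiscernible sequences are as hard to find as in an arbitrary theory. We take from them the idea that such trees can code arbitrary colorings without creating the independence property. Excluding indiscernibles is not enough for a maximal model, however: one must exclude every new element, whether or not it is the limit of a sequence from the model. That is the work of Theorem~\ref{treethm}. The upper bounds use Shelah's averages and local ranks; the bound for stable sentences is essentially his \cite{Sh87,Sh90}.

Section~\ref{prelim} translates maximality into a statement about ultrafilters on definable sets. Section~\ref{tree} is purely combinatorial: it builds from a coloring a tree on which any such ultrafilter yields a homogeneous set. In Section~\ref{three} we prove that this tree is dependent and compute the three Hanf numbers. Section~\ref{fo} places the example inside a complete dependent first order theory and treats theories one at a time.

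\section{Preliminaries}\label{prelim}

Throughout, $\nu$ is an infinite cardinal and $\theta$ is a regular uncountable cardinal. Formulas are first order unless we say otherwise. When a least cardinal with some property fails to exist, we give it the value $\infty$.

\begin{definition}\label{univ}
\begin{enumerate}
\item A {\em universal sentence} of $L_{\nu^+,\omega}$ is a conjunction of at most $\nu$ sentences $\forall\bar x\,\chi(\bar x)$, with $\chi\in L_{\nu^+,\omega}$ quantifier free, in a vocabulary of size at most $\nu$.
\item A model of $\psi$ is {\em maximal} if it is not a proper substructure of a model of $\psi$.
\item The {\em Hanf number for maximal models} of a family of sentences is the least $\lambda$ such that no member has a maximal model of cardinality at least $\lambda$.
\end{enumerate}
\end{definition}

If $\psi$ is universal and each finitely generated substructure of $N$ embeds in a model of $\psi$, then $N\models\psi$. In particular the models of $\psi$ are closed under unions of chains. So from the Hanf number on, every model has arbitrarily large extensions.

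\begin{definition}\label{dep}
Let $\bK$ be a class of structures and $\varphi(\bar x,\bar y)$ a formula.
\begin{enumerate}
\item $\varphi$ has the {\em order property} in $\bK$ if for each $n$ some member of $\bK$ contains $\bar a_i,\bar b_i$ $(i<n)$ with $\varphi(\bar a_i,\bar b_j)$ iff $i<j$.
\item $\varphi$ has the {\em independence property} in $\bK$ if for each $n$ some member of $\bK$ contains $\bar a_i$ $(i<n)$ and $\bar b_w$ $(w\subseteq n)$ with $\varphi(\bar a_i,\bar b_w)$ iff $i\in w$.
\item $\bK$ is {\em stable} if no quantifier free formula has the order property in $\bK$, and {\em dependent} if none has the independence property. We apply these words to a sentence through its class of models, and to a structure $M$ through $\{M\}$.
\end{enumerate}
\end{definition}

\begin{definition}[$\theta$-measure]\label{meas}
$\BB(M)$ is the Boolean algebra of subsets of $M$ defined by quantifier free formulas with parameters. A {\em $\theta$-measure} on $M$ is an ultrafilter on $\BB(M)$ that contains no singleton and in which any fewer than $\theta$ members have a common point.
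\end{definition}

\begin{observation}\label{obs}
Suppose $D\subseteq\BB(M)$ contains $B$ or $M-B$ for each $B\in\BB(M)$, and any three members of $D$ have a common point. Then $D$ is an ultrafilter.
\end{observation}

Recall that $\lambda\to(\theta)^{<\omega}_\gamma$ means: for every $c\colon[\lambda]^{<\omega}\to\gamma$ there is a {\em homogeneous} $A\subseteq\lambda$ of order type $\theta$, that is, one with $c$ constant on each $[A]^n$. The first $\theta$-Erd\H{o}s cardinal $\kappa(\theta)$ is the least $\lambda$ with $\lambda\to(\theta)^{<\omega}_2$. A cardinal $\lambda$ is Ramsey if $\lambda\to(\lambda)^{<\omega}_2$. We write $\mu(\theta)$ for the least measurable that is at least $\theta$. For the following see \cite[\S\S2, 7 and 9]{Kan}.

\begin{fact}\label{silver}
\begin{enumerate}
\item (Silver) If $\kappa(\theta)$ exists, it is strongly inaccessible and $\kappa(\theta)\to(\theta)^{<\omega}_\gamma$ for all $\gamma<\kappa(\theta)$.
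\item There is a non-principal $\theta$-complete ultrafilter on $\lambda$ iff $\lambda\geq\mu(\theta)$.
\item If $\mu(\nu^+)$ exists, then $\kappa(\nu^+)<\mu(\nu^+)$. If $\kappa(\omega_1)$ exists, so does $0^\#$.
\end{enumerate}
\end{fact}

The next two lemmas connect measures with maximality. The second lets elements name the witnesses to incompleteness, as the sets $\{F_n(c):n<\omega\}$ do in \cite{BSb}. The point for us is that unary symbols suffice.

\begin{lemma}\label{extend}
If $\psi\in L_{\nu^+,\omega}$ is universal and $M\models\psi$ has a $\nu^+$-measure $D$, then $M$ is not maximal.
\end{lemma}

Proof. In an elementary extension of $M$, let $b$ satisfy every quantifier free formula over $M$ that defines a member of $D$. Then $b\notin M$. Let $N$ be generated by $M\cup\{b\}$. For finite $\bar m\subseteq M$, the quantifier free type of $b$ over $\bar m$ has at most $\nu$ formulas, so some $a\in M$ realizes it. Thus $\langle\bar m,b\rangle\cong\langle\bar m,a\rangle\subseteq M$, and so $N\models\psi$. \qedof{extend}

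\begin{lemma}\label{code}
Let $|\tau|\leq\nu$. There is a universal sentence $\psi_\tau\in L_{\nu^+,\omega}$, whose vocabulary adds only unary functions and unary predicates to $\tau$, with the following property. If $M$ is an infinite $\tau$-structure with $|M|^\nu=|M|$ and no $\nu^+$-measure, then some expansion of $M$ is a maximal model of $\psi_\tau$.
\end{lemma}

Proof. Let $\Delta$ be the set of quantifier free $\tau$-formulas in the variables $x$ and $\bar y=\langle y_i:i<\nu\rangle$. Add functions $\pi_i$ for $i<\nu$ and predicates $Q_\varphi$ for $\varphi\in\Delta$. Let $\psi_\tau$ be
$$\forall x\,\forall z\bigvee_{\varphi\in\Delta}\Bigl(Q_\varphi(z)\ \&\ \neg\varphi\bigl(x,\langle\pi_i(z):i<\nu\rangle\bigr)\Bigr).$$
Consider the pairs $(\Sigma,\bar a)$ with $\Sigma\subseteq\Delta$ and $\bar a\in{}^\nu M$ such that $\Sigma(x,\bar a)$ is not realized in $M$. There are at most $|M|$ of them; list them as $(\Sigma_z,\bar a_z)$ for $z\in M$. Let $\pi_i(z)$ be the $i$th entry of $\bar a_z$, and let $Q_\varphi(z)$ hold iff $\varphi\in\Sigma_z$. This expansion satisfies $\psi_\tau$.

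Suppose $N\models\psi_\tau$ extends it and $b\in N-M$. Let $p$ be the quantifier free $\tau$-type of $b$ over $M$. A subset of $p$ of size at most $\nu$ that is not realized in $M$ would equal some $\Sigma_z(x,\bar a_z)$, and then $\psi_\tau$ would fail at $(b,z)$. So there is no such subset. By Observation~\ref{obs}, the sets defined by the formulas of $p$ form a $\nu^+$-measure on $M$, a contradiction. \qedof{code}

\section{Set theoretic construction of a tree of colorings}\label{tree}

Fix an infinite cardinal $\lambda$. For $\alpha\leq\lambda$, a {\em node of length $\alpha$} is a function from the nonempty finite subsets of $\alpha$ to $2$. We write $\lg(t)$ for the length of $t$, and $t\rest\beta$ for its restriction to the subsets of $\beta$. The nodes, ordered by restriction, form a tree of cardinality $2^\lambda$ in which every chain has a union. So any two nodes have a longest common restriction $t\wedge t'$. We identify each $\alpha\leq\lambda$ with the constantly $0$ node of length $\alpha$. The tree order then extends the order of the ordinals.

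Call a node {\em thin} if it vanishes on all sets with at least two elements. Restrictions of thin nodes are thin, and a node has at most two thin immediate successors.

\begin{definition}[$W_c$ Defined]\label{W}
For a node $c$ of length $\lambda$, the structure $W_c$ consists of all the nodes, with the following operations and predicate.
\begin{enumerate}
\item The meet $\wedge$.
\item $s(t,t')=t'\rest(\lg(t)+1)$ if $t<t'$, and $s(t,t')=t$ otherwise.
\item The unary functions $\lg$ and $C(t)=c\rest\lg(t)$.
\item A unary function $E$ which, for each $\alpha$, maps the nodes of length $\alpha$ injectively to thin nodes of length $\max(\alpha,\omega)$.
\item A unary function $\partial$. If $\lg(t)=\alpha+1$, then $\partial t$ is the node of length $\alpha$ given by $u\mapsto t(u\cup\{\alpha\})$. Otherwise $\partial t=t$.
\item A unary predicate $P$, which holds of $t$ iff $\lg(t)=\alpha+1$ and $t(\{\alpha\})=1$ for some $\alpha$.
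\end{enumerate}
\end{definition}

The restriction map $(t,\alpha)\mapsto t\rest\alpha$ is not among the operations, since with $P$ it would give the independence property. We show that a measure recovers enough of it.

\begin{theorem}\label{treethm}
If $W_c$ has a $\theta$-measure, then $c$ has a homogeneous set of order type $\theta$.
\end{theorem}

Fix a $\theta$-measure $D$ on $W_c$. A {\em term} will mean a term in one variable $x$ with parameters, viewed as a function on $W_c$. We write `a.e.' for `on a set in $D$'. A term is {\em trivial} if it is constant a.e. For instance, the term $x$ is non-trivial. An {\em ordinal term} is one of the form $\lg(f(x))$. For any term $f$, the nodes $t$ with $t\leq f(x)$ a.e.\ form a downward closed chain. We call its union $\lim f$.

\begin{claim}\label{limit}
Let $f$ be a non-trivial term and $d=\lim f$. One of the following holds.
\begin{enumerate}
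\item[(a)] The term $\lg(f(x)\wedge d)$ is non-trivial and is a.e.\ less than $\lg(d)$.
\item[(b)] $d<f(x)$ a.e., and the term $s(d,f(x))$ is non-trivial.
\end{enumerate}
If all values of $f$ are thin, then (a) holds.
\end{claim}

Proof. Suppose $d\not\leq f(x)$ a.e. Then $\lg(f(x)\wedge d)<\lg(d)$ a.e. The chain with union $d$ does not contain $d$, so $\lg(d)$ is a limit ordinal. For each $\beta<\lg(d)$ we have $d\rest(\beta+1)\leq f(x)$ a.e., whence $\lg(f(x)\wedge d)>\beta$ a.e. This gives (a).

Otherwise $d\leq f(x)$ a.e., and the inequality is strict a.e.\ because $f$ is non-trivial. If $s(d,f(x))=t$ a.e., then $d<t\leq f(x)$ a.e., contrary to the definition of $d$. This gives (b). If the values of $f$ are thin, then $s(d,f(x))$ takes at most two values where $d<f(x)$, so (b) is impossible. \qedof{limit}

\begin{claim}\label{level}
\begin{enumerate}
\item If $f$ is non-trivial and $\lg(f(x))=\beta$ a.e., then some non-trivial ordinal term is a.e.\ less than $\max(\beta,\omega)$.
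\item There is a non-trivial ordinal term.
\end{enumerate}
\end{claim}

Proof. 1) The term $E(f(x))$ is non-trivial, its values are thin, and its limit has length at most $\max(\beta,\omega)$. Use Claim~\ref{limit}(a).

2) Apply Claim~\ref{limit} to the term $x$. In case (a) we are done. In case (b), apply 1) to $s(d,x)$. \qedof{level}

Any two ordinal terms are comparable a.e. There is no infinite sequence of them that is strictly decreasing a.e., because countably many members of $D$ have a common point. So we can fix a non-trivial ordinal term $g$ that is least modulo $D$. Let
$$\delta=\{\beta\leq\lambda:\beta<g(x)\text{ a.e.}\}.$$
As $g$ is non-trivial, $\delta\leq\lambda$ is a limit ordinal and $g(x)<\delta$ a.e. Moreover $\mathrm{cf}(\delta)\geq\theta$. Indeed, if $Z$ is cofinal in $\delta$, then the sets $\{x:\beta<g(x)<\delta\}$ for $\beta\in Z$ are in $D$ and have no common point. In particular $\delta>\omega$.

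The next claim is the substitute for the restriction map.

\begin{claim}\label{cohere}
If $f$ is a term with $\lg(f(x))=g(x)$ a.e., then there is a node $d$ of length $\delta$ with $f(x)=d\rest g(x)$ a.e.
\end{claim}

Proof. The term $f$ is non-trivial; let $d=\lim f$. Suppose case (b) of Claim~\ref{limit} holds. Then $\lg(d)<\delta$, so $\max(\lg(d)+1,\omega)<\delta$. Claim~\ref{level}.1, applied to $s(d,f(x))$, gives a non-trivial ordinal term that is a.e.\ below $g$. This is impossible, so case (a) holds.

Now $\lg(f(x)\wedge d)$ is non-trivial and a.e.\ at most $g(x)$. By the choice of $g$ it equals $g(x)$ a.e. Thus $f(x)\leq d$ and $g(x)<\lg(d)$ a.e., and so $\lg(d)\geq\delta$. Finally, any node that lies below $f(x)$ a.e.\ has length less than $\delta$, so $\lg(d)=\delta$. \qedof{cohere}

We finish along the lines of the usual proof that a normal measure has homogeneous sets.

\medskip
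Proof of Theorem~\ref{treethm}. We choose terms $f_n$ and nodes $d_n$ of length $\delta$ such that
$$f_n(x)=d_n\rest g(x)\quad\text{a.e.}$$
Start with $f_0(x)=C(g(x))$ and $d_0=c\rest\delta$. Given $f_n$ and $d_n$, put
$$h_n(x)=s(f_n(x),d_n),\qquad f_{n+1}(x)=\partial h_n(x).$$
Then $h_n(x)=d_n\rest(g(x)+1)$ a.e. So $f_{n+1}(x)$ has length $g(x)$ a.e., and Claim~\ref{cohere} provides $d_{n+1}$. Let $\epsilon_n=1$ if $P(h_n(x))$ holds a.e., and $\epsilon_n=0$ otherwise.

Let $A$ be the set of $\alpha<\delta$ such that, for every $n$ and every nonempty finite $u\subseteq\alpha$,
$$d_n(\{\alpha\})=\epsilon_n\quad\text{and}\quad d_n(u\cup\{\alpha\})=d_{n+1}(u).$$
Given $\beta<\delta$, there is a point $x$ such that $\beta<g(x)<\delta$ and, for all $n$, $f_n(x)=d_n\rest g(x)$ and $P(h_n(x))$ has truth value $\epsilon_n$. For these are countably many conditions, each true a.e. Then $g(x)\in A$. Hence $A$ is unbounded in $\delta$ and has order type at least $\theta$. For $\alpha_0<\dots<\alpha_n$ in $A$,
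$$c(\{\alpha_0,\dots,\alpha_n\})=d_1(\{\alpha_0,\dots,\alpha_{n-1}\})=\dots=d_n(\{\alpha_0\})=\epsilon_n.$$
So $A$ is homogeneous. \qedof{treethm}

One more relation returns us to the measurable cardinal; compare \cite[\S2]{BSb}.

\begin{lemma}\label{withR}
Let $R(\alpha,t)$ hold iff $\alpha$ is an ordinal below $\lg(t)$ and $t(\{\alpha\})=1$. If $(W_c,R)$ has a $\theta$-measure, then $\lambda\geq\mu(\theta)$.
\end{lemma}

Proof. The measure restricts to one on $W_c$; take $g$ as above. Every subset of $\lambda$ is defined by an instance of $R$. So $U=\{Z\subseteq\lambda:g(x)\in Z\text{ a.e.}\}$ is a non-principal ultrafilter on the full power set, and any fewer than $\theta$ of its members have a common point. Such an ultrafilter is $\theta$-complete. Apply Fact~\ref{silver}.2. \qedof{withR}

\section{Three Classes of Sentences and their Hanf Numbers}\label{three}

Subsection~\ref{cones} shows that $W_c$ is dependent, and remains so under the expansion of Lemma~\ref{code}. Subsection~\ref{finding} constructs measures, and Subsection~\ref{hanf} combines the two.

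\subsection{Trees with a cone function}\label{cones}

A {\em meet tree} is a meet semilattice in which the predecessors of each element are linearly ordered. In a meet tree,
$$(\dagger)\qquad x\wedge y<y\wedge z\quad\text{implies}\quad x\wedge z=x\wedge y.$$
The condition $x<y\wedge z$ is an equivalence relation on the elements above $x$. Its classes are the {\em cones} at $x$.

\begin{definition}[Decorated tree]\label{dec}
A {\em decorated tree} is a meet tree with any number of unary functions and unary predicates, and a binary function $s$ such that
\begin{enumerate}
\item $s(x,y)=s(x,z)$ whenever $x<y\wedge z$;
\item $s(x,y)=s(x,x)$ unless $x<y$.
\end{enumerate}
We also allow many sorts. Then each sort is a meet tree, and $s$ and the unary functions may take their values in a sort other than that of their arguments.
\end{definition}

These conditions are universal and first order, and $W_c$ satisfies them.

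\begin{lemma}\label{nip}
The class of decorated trees in a given vocabulary is dependent.
\end{lemma}

Proof. If not, then by compactness \cite[Lemma 2.7]{Sim} some decorated tree contains an indiscernible sequence $\langle\bar a_i:i<\omega\rangle$ and a tuple $\bar b$ such that a quantifier free $\varphi(\bar a_i,\bar b)$ holds exactly for even $i$.

Call a sequence $\langle p_i:i<\omega\rangle$ of elements {\em internal} if, for some $k$ and some term $t$ without parameters, $p_i=t(\bar a_{i-k},\dots,\bar a_{i+k})$ for all large $i$. Call it {\em good} if it is internal or eventually constant. For an internal sequence we put $h=2k+1$, consider only large indices, and write $i\ll j$ for $j\geq i+h$. The type of $(p_i,p_j,p_l)$ is then the same for all $i\ll j\ll l$.

If $p,q$ are good, the truth value of $p_i=q_i$ is eventually constant. This is clear when both are internal or both eventually constant. If $p$ is internal and $p_i=b$ infinitely often, then $p_i=p_j$ whenever $i\ll j$, so $p_i=b$ eventually. Unary predicates also have an eventual truth value along good sequences. So we reach a contradiction once we show that the good sequences are closed under the operations. Only the binary operations applied to an internal $p$ and a constant $b$ need an argument. Put $r_{ij}=p_i\wedge p_j$.

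\smallskip
\underline{case 1:} $m_i=p_i\wedge b$. The $m_i$ are linearly ordered, and by $(\dagger)$, $r_{ij}=\min(m_i,m_j)$ when $m_i\neq m_j$.

Suppose $m$ has a strictly increasing subsequence. Along it $r_{ij}=r_{il}<r_{jl}$ for $i<j<l$, so this holds for all $i\ll j\ll l$. Given $i$, take $j,l$ in the subsequence with $i+h\ll j\ll l$. Then $r_{i,i+h}=r_{ij}<r_{jl}=m_j$. By $(\dagger)$, $m_i=r_{i,i+h}$, and $m$ is internal.

Suppose $m$ has a strictly decreasing subsequence. Now $r_{il}=r_{jl}<r_{ij}$ for all $i\ll j\ll l$. Fix $i\ll j$ in the subsequence. For large $l$ we have $r_{l-h,l}=r_{jl}<r_{ij}=m_j$. By $(\dagger)$, $m_l=r_{l-h,l}$, and again $m$ is internal.

Otherwise $m$ takes only finitely many values. Suppose two values $u<v$ both occur infinitely often. Indices $i\ll j\ll l$ with values $v,v,u$ give $r_{jl}<r_{ij}$, while indices with values $u,v,v$ give $r_{ij}<r_{jl}$. This contradicts indiscernibility. So $m$ is eventually constant.

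It follows that $p_i<b$ and $b<p_i$ have eventual truth values.

\smallskip
\underline{case 2:} $s(p_i,b)$. If $p_i<b$ eventually fails, this is eventually $s(p_i,p_i)$. Otherwise the $p_i$ are linearly ordered, and one of $p_i=p_j$, $p_i<p_j$, $p_i>p_j$ holds for all $i\ll j$. In the first event $p$ is eventually constant. In the second, $b$ and $p_{i+h}$ lie in the same cone at $p_i$, so $s(p_i,b)=s(p_i,p_{i+h})$. In the third, $s(p_i,b)=s(p_i,p_{i-h})$.

\smallskip
\underline{case 3:} $s(b,p_i)$. We may assume $b<p_i$ for all large $i$. If one of the internal sequences $r_{i,i+h}$ and $r_{i,i+h+1}$ is eventually $b$, substitute it for $b$; then $s(b,p_i)$ is internal. Otherwise both are eventually strictly above $b$. Then $s(b,p_i)=s(b,p_{i+h+1})=s(b,p_{i+1})$ for large $i$, and the sequence is eventually constant. \qedof{nip}

\subsection{Finding measures}\label{finding}

\begin{lemma}\label{find}
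Let the vocabulary of $M$ have size at most $\nu$, and let $\nu<\theta$.
\begin{enumerate}
\item If $M$ is stable and $|M|>2^\nu$, then $M$ has a $\nu^+$-measure.
\item If $M$ is dependent and $|M|\geq\kappa(\theta)$, then $M$ has a $\theta$-measure.
\item If $|M|\geq\mu(\theta)$, then $M$ has a $\theta$-measure.
\end{enumerate}
\end{lemma}

Proof. 1) For quantifier free $\varphi(x,\bar y)$ and $Y\subseteq M$, define a rank as follows. Let $r_\varphi(\emptyset)=-1$, and $r_\varphi(Y)\geq0$ if $Y\neq\emptyset$. Let $r_\varphi(Y)\geq n+1$ if some $\varphi(M,\bar b)$ splits $Y$ into two sets of rank at least $n$. Since $\varphi$ lacks the order property, $r_\varphi$ is finite \cite[Lemma 6.7.9]{Hod}.

For large regular $\chi$, choose $X\prec H(\chi)$ of cardinality $2^\nu$, closed under $\nu$-sequences, containing $M$, every formula and every ordinal $\leq\nu$. Take $b\in M-X$. For each $\varphi$, among the subsets of $M$ that belong to $X$ and contain $b$, choose one with least $r_\varphi$. Let $Y\in X$ be the intersection of these sets. Call $Z\subseteq Y$ {\em small} if $r_\varphi(Z)<r_\varphi(Y)$ for some $\varphi$. No small set in $X$ contains $b$. By elementarity, $Y$ is therefore not a union of $\nu$ small sets.

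For $B\in\BB(M)$, one of $Y\cap B$ and $Y-B$ is small. By Observation~\ref{obs}, $D=\{B\in\BB(M):Y-B\text{ is small}\}$ is an ultrafilter, and any $\nu$ of its members have a common point. Since $b\notin X$, we have $Y\neq\{b\}$, so $r_{x=y}(Y)\geq1$. Thus singletons are small, and $D$ contains none.

2) By Fact~\ref{silver}.1, $2^\nu<\kappa(\theta)$ and $M$ contains an indiscernible sequence $\langle a_i:i<\theta\rangle$ of distinct elements. Suppose a quantifier free $\varphi(a_i,\bar b)$ is true cofinally often and false cofinally often. Then for each $w\subseteq n$, some increasing $n$-tuple from the sequence satisfies
$$\exists\bar y\Bigl(\bigwedge_{j\in w}\varphi(x_j,\bar y)\ \&\bigwedge_{j\in n-w}\neg\varphi(x_j,\bar y)\Bigr).$$
So $(a_0,\dots,a_{n-1})$ satisfies all these formulas, contrary to dependence. Hence the members of $\BB(M)$ that contain a tail of the sequence form an ultrafilter. It is a $\theta$-measure because $\theta$ is regular.

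3) Restrict to $\BB(M)$ an ultrafilter from Fact~\ref{silver}.2. \qedof{find}

\subsection{The Hanf numbers}\label{hanf}

\begin{theorem}[ZFC]\label{main}
The Hanf number for maximal models is
\begin{enumerate}
\item $(2^\nu)^+$ for the stable universal sentences of $L_{\nu^+,\omega}$;
\item $\kappa(\nu^+)$ for the dependent universal sentences of $L_{\nu^+,\omega}$;
\item $\mu(\nu^+)$ for all universal sentences of $L_{\nu^+,\omega}$.
\end{enumerate}
Each lower bound is witnessed by a single sentence. In 2), it has a maximal model of cardinality $2^\lambda$ whenever $\nu\leq\lambda<\kappa(\nu^+)$.
\end{theorem}

Proof. The upper bounds follow from Lemmas~\ref{find} and~\ref{extend}.

For 1), take $\nu$ unary predicates and say that distinct elements differ on one of them. The model realizing all $2^\nu$ combinations is maximal.

For 2), let $\tau$ be the finite vocabulary of Definition~\ref{W}. Let $\psi$ be the conjunction of the sentence $\psi_\tau$ from Lemma~\ref{code} with the axioms for decorated trees. The new symbols of $\psi_\tau$ are unary, so $\psi$ is dependent by Lemma~\ref{nip}. Let $\nu\leq\lambda<\kappa(\nu^+)$, and choose a node $c$ of length $\lambda$ with no homogeneous set of order type $\nu^+$. By Theorem~\ref{treethm}, $W_c$ has no $\nu^+$-measure. Since $(2^\lambda)^\nu=2^\lambda$, Lemma~\ref{code} expands $W_c$ to a maximal model of $\psi$.

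For 3), apply Lemma~\ref{code} to $(W_c,R)$ for $\nu\leq\lambda<\mu(\nu^+)$ and any $c$, using Lemma~\ref{withR}. \qedof{main}

Thus the maximal models of one dependent sentence of $L_{\omega_1,\omega}$ are bounded in size exactly when $\kappa(\omega_1)$ exists. This implies that $0^\#$ exists, so it fails in $L$. Letting $\theta$ vary gives a model theoretic description of the partition cardinals.

\begin{theorem}\label{ramsey}
Consider structures in countable vocabularies, and let $\lambda$ be infinite.
\begin{enumerate}
\item $\lambda\to(\theta)^{<\omega}_2$ iff every dependent structure of cardinality at least $\lambda$ has a $\theta$-measure.
\item $\theta$ is Ramsey iff every dependent structure of cardinality at least $\theta$ has a $\theta$-measure. With `dependent' deleted, this condition says that $\theta$ is measurable.
\end{enumerate}
\end{theorem}

Proof. In 1), left to right is Lemma~\ref{find}.2. For the converse, each $W_c$ is dependent by Lemma~\ref{nip}; apply Theorem~\ref{treethm}. The first assertion of 2) is the case $\lambda=\theta$. The second follows from Lemmas~\ref{withR} and~\ref{find}.3. \qedof{ramsey}

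\begin{remark}\label{scope}
\begin{enumerate}
\item The upper bounds apply to a model of an arbitrary sentence of $L_{\nu^+,\omega}$, provided the model has a stable, respectively dependent, expansion by Skolem functions and defining predicates for the subformulas. In such an expansion the sentence is implied by a universal one.
\item Without universality, hypotheses on quantifier free formulas give nothing. Add unary functions $p_0,p_1$ to the example in Theorem~\ref{main}.3, with the axiom that $z\mapsto(p_0(z),p_1(z))$ is a bijection onto the set of pairs. Each binary symbol can now be replaced by a unary one. The resulting class is stable in the sense of Definition~\ref{dep}, and the maximal models remain maximal.
\end{enumerate}
\end{remark}

\section{Passing to a complete first order theory}\label{fo}

So far dependence has concerned quantifier free formulas. We now show that $\kappa(\omega_1)$ is still needed inside a complete theory all of whose formulas are dependent, and that every theory with the independence property needs the measurable. The setting is that of Shelah's finite diagrams \cite{Sh70}.

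\begin{definition}[$H(T)$ Defined]\label{HT}
Let $T$ be a countable complete theory. Let $A$ be a set of tuples from its monster model, all of the same length $\leq\omega$ and the same sorts. Call $A$ {\em maximal} if, for each such tuple $\bar b\notin A$, some finite sequence from $A\cup\{\bar b\}$ has a complete type that no sequence from $A$ has. $H(T)$ is the least cardinal greater than the cardinality of every maximal set.
\end{definition}

To get quantifier elimination we spread the example over infinitely many sorts. Let $\psi$ be the sentence from Theorem~\ref{main}.2 for $\nu=\aleph_0$.

\begin{definition}[$\tau^*$ Defined]\label{taustar}
The vocabulary $\tau^*$ has sorts $S_k$ for $k<\omega$. Each sort has a meet and a copy of each predicate of $\psi$. From $S_k$ to $S_{k+1}$ there are copies of $s$ and of each unary function of $\psi$, and a new unary function $\iota$. A {\em fragment} of $\tau^*$ consists of sorts $S_0,\dots,S_m$, the symbols $\wedge$ and $s$ on and between them, and finitely many of their unary symbols.
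\end{definition}

\begin{lemma}\label{Tstar}
There is a complete dependent $\tau^*$-theory $T^*$ with quantifier elimination such that every decorated tree in $\tau^*$ embeds in a model of $T^*$.
\end{lemma}

Proof. Fix a fragment $\sigma$ and allow empty sorts. Decorated trees in $\sigma$ are uniformly locally finite, since meet trees are and the other functions raise the sort. We check amalgamation for finite ones $A\subseteq B,C$ with $B\cap C=A$.

First amalgamate the meet trees in each sort separately. If $A$ is empty in that sort and $B,C$ are not, place $B$ and $C$ side by side over a new root. If $A$ is nonempty there, let $B^-$ and $C^-$ be its downward closures in $B$ and $C$. Each arises from $A$ by inserting a finite chain directly below each $a\in A$. Insert both chains, that of $B$ beneath that of $C$. Then attach the rest of $B$ and of $C$ at the nodes where they were attached before. For $b\in B$ and $c\in C$, the meet $b\wedge c$ lies below or at some element of $A$. So a cone at a point of $A$ that meets both $B$ and $C$ also meets $A$.

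Consequently the values of $s$ prescribed by $B$ and by $C$ never conflict. Give $s$ arbitrary values on the remaining cones, and define $s(x,x)$ and the unary symbols arbitrarily at any new root $x$. This is an amalgam. So the class has a Fra\"{\i}ss\'e limit $G_\sigma$, whose theory has quantifier elimination \cite[Theorem 7.4.1]{Hod}.

If $\sigma\subseteq\sigma'$, the $\sigma$-reduct of $G_{\sigma'}$ is isomorphic to $G_\sigma$. To see this, let $A$ be a finite substructure of the reduct and let $B\supseteq A$ be a finite decorated tree in $\sigma$. Let $C\subseteq G_{\sigma'}$ be generated by $A$ and a point of each sort. Amalgamate $B$ with the $\sigma$-reduct of $C$ over $A$. Adjoin the further sorts of $C$, and extend its further symbols in any way that respects Definition~\ref{dec}. The result embeds in $G_{\sigma'}$ over $C$, so $B$ embeds over $A$.

Let $T^*$ be the union of the theories of the $G_\sigma$. It is complete and has quantifier elimination, so it is dependent by Lemma~\ref{nip}. The last assertion follows by compactness. \qedof{Tstar}

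\begin{lemma}\label{lower}
$H(T^*)\geq\kappa(\omega_1)$.
\end{lemma}

Proof. Let $M$ be a maximal model of $\psi$. Form a decorated tree $M^*$ in $\tau^*$ by taking a copy of $M$ for each sort, with $\iota$ the identity between consecutive copies and the other symbols read in $M$. Embed $M^*$ in the monster model of $T^*$. Its first sort $A$ generates it. By Theorem~\ref{main}.2, it suffices to prove that $A$ is maximal.

Suppose $b\notin A$ shows it is not, and let $N$ be generated by $A\cup\{b\}$. Every finitely generated substructure of $N$ embeds in $M^*$. So in $N$ the maps $\iota$ are injective, preserve meets and the truth values of predicates, and commute with the other functions. The direct limit of the sorts of $N$ along $\iota$ is therefore a structure in the vocabulary of $\psi$. It extends $M$, and the image of $b$ is not in $M$. Its finitely generated substructures embed in $M$, so it satisfies $\psi$. This contradicts the maximality of $M$. \qedof{lower}

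\begin{lemma}\label{ip}
If a countable complete theory $T$ has the independence property, then $H(T)\geq\mu(\omega_1)$.
\end{lemma}

Proof. Let $\omega\leq\lambda<\mu(\omega_1)$, let $W$ be the universe of some $W_c$, and put $\BB=\BB(W_c,R)$. There are $2^\lambda$ sequences $\langle Y_k:k<\omega\rangle$ from $\BB$ that partition $W$, with empty pieces allowed. List them as $\langle Y^z_k:k<\omega\rangle$ for $z\in W$. Choose a formula $\varphi$ and tuples $\bar a_z$ $(z\in W)$ and $\bar b_Y$ $(Y\in\BB)$ with $\varphi(\bar a_z,\bar b_Y)$ iff $z\in Y$. Let $A$ consist of the $2^\lambda$ tuples
$$\bar e_z=\bigl(\bar a_z,\ \bar b_{\{z\}},\ \bar b_{Y^z_0},\ \bar b_{Y^z_1},\dots\bigr).$$

Suppose $\bar e$ begins with $\bar a$ and the type of each pair $(\bar e,\bar e_z)$ is realized in $A$. Let $D=\{Y\in\BB:\varphi(\bar a,\bar b_Y)\}$. For each $z$ there is exactly one $k$ with $Y^z_k\in D$, since the corresponding statement is true of every pair from $A$. As in the fact credited to Hachtman in \cite[\S2]{BSb}, this makes $D$ an ultrafilter. Indeed, $\emptyset\notin D$, exactly one of $Y$ and $W-Y$ is in $D$, and no two members of $D$ are disjoint. So if $Y,Z\in D$, the piece chosen from $(Y\cap Z,\,Y-Z,\,W-Y)$ is $Y\cap Z$.

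Countably many members of $D$ have a common point. Otherwise there is a decreasing sequence $W=Z_0\supseteq Z_1\supseteq\cdots$ in $D$ with empty intersection, and no piece of the partition $\langle Z_k-Z_{k+1}:k<\omega\rangle$ is in $D$. By Lemma~\ref{withR}, $D$ must contain some $\{z\}$. For tuples from $A$, $\varphi(\bar a_y,\bar b_{\{z'\}})$ implies $\bar e_y=\bar e_{z'}$. Hence $\bar e=\bar e_z$, and $A$ is maximal. \qedof{ip}

\begin{conclusion}\label{concl}
Let $T$ be a countable complete first order theory.
\begin{enumerate}
\item If $T$ is stable, then $H(T)\leq(2^{\aleph_0})^+$.
\item If $T$ is dependent, then $H(T)\leq\kappa(\omega_1)$. Equality holds for $T^*$.
\item If $T$ has the independence property, then $H(T)$ is the first measurable.
\end{enumerate}
So if $\kappa(\omega_1)$ exists, $T$ is dependent iff $H(T)\leq\kappa(\omega_1)$.
\end{conclusion}

Proof. The lower bounds are Lemmas~\ref{lower} and~\ref{ip}. For the upper bounds, regard a set $A$ of tuples as a structure with an $n$-ary relation for each formula of $T$ in the coordinates of $n$ tuples. This structure is stable or dependent whenever $T$ is. If $|A|$ reaches the stated bound, Lemma~\ref{find} gives it an $\omega_1$-measure. The measure determines a complete type over $A$, each countable part of which is realized in $A$. Let $\bar b$ realize this type. Then $A\cup\{\bar b\}$ realizes no new types of finite sequences. Finally $\bar b\notin A$. Otherwise $A-\{\bar b\}$ and the sets $\{\bar x\in A:x_i=b_i\}$ would be countably many members of the measure with no common point. \qedof{concl}

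\begin{question}\label{quest}
\begin{enumerate}
\item Is there a form of dependence for {\em complete} sentences of $L_{\omega_1,\omega}$, stated without Skolem functions, for which the Hanf number for maximal models is $\kappa(\omega_1)$?
\item Which values can $H(T)$ take for dependent $T$?
\item Theorem~\ref{ramsey} identifies the dependent analog of measurability. What is the dependent analog of strong compactness, and does it govern amalgamation for dependent universal sentences?
\end{enumerate}
\end{question}

\begin{thebibliography}{BS21b}

\bibitem[BB17]{BB}
J.~T. Baldwin and W.~Boney.
\newblock Hanf numbers and presentation theorems in AECs.
\newblock In J.~Iovino, editor, {\em Beyond First Order Model Theory}. Chapman and Hall, 2017. arXiv:1511.02935.

\bibitem[BS21a]{BSa}
J.~T. Baldwin and S.~Shelah.
\newblock Hanf numbers for extendibility and related phenomena.
\newblock arXiv:2111.01704, 2021.

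\bibitem[BS21b]{BSb}
J.~T. Baldwin and S.~Shelah.
\newblock Maximal models up to the first measurable in ZFC.
\newblock arXiv:2111.01709, 2021.

\bibitem[BoS18]{BoSo}
W.~Boney and I.~Souldatos.
\newblock A lower bound for the Hanf number for joint embedding.
\newblock arXiv:1808.03017, 2018.

\bibitem[BU17]{BU}
W.~Boney and S.~Unger.
\newblock Large cardinal axioms from tameness in AECs.
\newblock {\em Proceedings of the American Mathematical Society}, 145:4517--4532, 2017.

\bibitem[Hod93]{Hod}
W.~Hodges.
\newblock {\em Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem[Kan03]{Kan}
A.~Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem[KS14]{KS}
I.~Kaplan and S.~Shelah.
\newblock A dependent theory with few indiscernibles.
\newblock {\em Israel Journal of Mathematics}, 202:59--103, 2014.

\bibitem[Mor65]{Mor}
M.~Morley.
\newblock Omitting classes of elements.
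\newblock In {\em The Theory of Models}, pages 265--273. North-Holland, 1965.

\bibitem[She70]{Sh70}
S.~Shelah.
\newblock Finite diagrams stable in power.
\newblock {\em Annals of Mathematical Logic}, 2:69--118, 1970.

\bibitem[She87]{Sh87}
S.~Shelah.
\newblock Universal classes.
\newblock In {\em Classification Theory (Chicago, 1985)}, Lecture Notes in Mathematics 1292, pages 264--418. Springer, 1987.

\bibitem[She90]{Sh90}
S.~Shelah.
\newblock {\em Classification Theory and the Number of Non-isomorphic Models}.
\newblock North-Holland, second edition, 1990.

\bibitem[Sim15]{Sim}
P.~Simon.
\newblock {\em A Guide to NIP Theories}.
\newblock Lecture Notes in Logic 44. Cambridge University Press, 2015.

\end{thebibliography}
\end{document}
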